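\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\La}{\Lambda}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cartan matrices of algebras of period four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a weakly symmetric algebra has all simple modules of period dividing four and its Cartan matrix is non-singular, then its Gabriel quiver is symmetric. We prove the converse, in every characteristic and for every representation type. Both conditions hold precisely when the algebra has finitely many bricks. The Cartan matrix is then an explicit sum of squares indexed by the bricks of a maximal green sequence, which extends Toda's dimension formula for contraction algebras. The result applies to all such algebras with at most two simple modules, and to all generalized Jacobian algebras of symmetric quivers.
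\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $K$. All algebras are basic, finite-dimensional $K$-algebras, and the algebra denoted by $\La$ is always indecomposable and different from $K$. We write $\mod\La$ for the category of finite-dimensional right $\La$-modules. The simple modules are $S_1,\dots,S_n$, with projective covers $P_i$ and injective envelopes $I_i$. The dimension vector of a module $M$ is the column $[M]\in\bZ^n$, and the \emph{Cartan matrix} $C$ has columns $[P_1],\dots,[P_n]$.

The algebra $\La$ is \emph{weakly symmetric} if $P_i\simeq I_i$ for all $i$. We say that its simple modules are \emph{$4$-periodic} if $\Omega^4(S_i)\simeq S_i$ for all $i$, where $\Omega$ is the syzygy operator. Algebras with these two properties include the blocks with generalized quaternion defect groups \cite{E}, almost all weighted surface algebras \cite{WSA}, and the non-simple contraction algebras of smooth threefold flops \cite{DW,Au}. Enomoto's counterexample to the periodicity conjecture \cite{En} is another example.

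The Cartan matrix separates this class into two very different parts. Its non-singularity is one of the axioms for Erdmann's algebras of quaternion type \cite{E}, which have at most three simple modules. This axiom is absent from the definition of algebras of generalized quaternion type \cite{AGQT}, and these can have arbitrarily many simple modules.

One necessary condition for non-singularity is visible in the Gabriel quiver. Let $q_{ij}=\dim\Ext^1_\La(S_i,S_j)$ be the number of arrows from $i$ to $j$, and call the quiver \emph{symmetric} if $q_{ij}=q_{ji}$ for all $i,j$. Counting composition factors in the periodic resolutions of the simple modules shows that the matrix
$$B=(q_{ij}-q_{ji})$$
annihilates $C$. This identity is a basic tool in \cite{EHS1,EHS2}, and it underlies the theory of periodicity shadows \cite{Sh}. It shows that a non-singular Cartan matrix forces a symmetric quiver.

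We study the converse problem: \emph{does a symmetric quiver force a non-singular Cartan matrix?} Here the identity $BC=0$ gives no information, because $B=0$. We are not aware of an answer in the literature, even for wild algebras with two simple modules.

To state the solution, recall that a \emph{brick} is a module $L$ with $\End_\La(L)=K$. We denote by $\Filt L$ the category of modules filtered by copies of $L$. A \emph{maximal green sequence} is a finite chain of torsion classes
$$0=\cT_0\subset\cT_1\subset\dots\subset\cT_r=\mod\La$$
which cannot be refined. Each step is labelled by a brick $L_s$, and $\Filt L_s$ is equivalent to the module category of a local algebra (see Section \ref{sec:2}). We denote the dimension of this local algebra by $m(L_s)$.

\begin{mainthm}
Let $\La$ be a weakly symmetric algebra whose simple modules are $4$-periodic. The following conditions are equivalent.
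\begin{enumerate}
\item[(a)] The Gabriel quiver of $\La$ is symmetric.
\item[(b)] The Cartan matrix $C$ is non-singular.
\item[(c)] The matrix $C$ is symmetric and positive definite.
\item[(d)] There are only finitely many bricks in $\mod\La$, up to isomorphism.
\end{enumerate}
If they hold, then maximal green sequences exist, and the labels $L_1,\dots,L_r$ of any one of them satisfy
\begin{equation}\label{eq:main}
C=\sum_{s=1}^r m(L_s)\,[L_s][L_s]^t .
\end{equation}
In particular, $\dim\La=\sum_{s} m(L_s)(\dim L_s)^2$.
\end{mainthm}

As a consequence, the Cartan matrix is always positive definite when $n\leqslant2$ (Corollary \ref{cor:two}). We also show that the algebras satisfying (a)--(d) are exactly the generalized Jacobian algebras of symmetric quivers, in the sense of Bobi\'nski, Hartung and Schr\"oer \cite{BHS} (Corollary \ref{cor:jac}).

The closest earlier results concern special families. For contraction algebras, Toda \cite{To} expressed the dimension as a weighted sum of squares, with Gopakumar--Vafa invariants as weights, and August \cite{Au} proved $\tau$-tilting finiteness. Both use the geometry of the flop. Davison \cite{Da} obtained related positivity results for complex Jacobi algebras through Donaldson--Thomas theory. Eisele, Janssens and Raedschelders \cite{EJR} proved that the algebras on Erdmann's list are $\tau$-tilting finite. The implication (d)$\Rightarrow$(b) is known for all weakly symmetric algebras, by a result of Hiramae \cite{Hi}.

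Our contribution is that (a) implies (c), (d) and \eqref{eq:main}, without a potential, a geometric model or a classification. The starting point is the relation between projective and injective $g$-vectors, found for Jacobian algebras by Derksen, Weyman and Zelevinsky \cite{DWZ} and studied in general in \cite{BS,BHS}. We attach to each functorially finite torsion class a symmetric matrix bounded by $C$, and show that every upward mutation adds a positive semidefinite matrix of rank one. Our results concern periodicity of simple modules only, and do not decide whether the algebras are periodic as bimodules.

Section \ref{sec:2} fixes notation and states the facts we need from $\tau$-tilting theory. In Section \ref{sec:3} we compare the two $g$-vectors of a module. Section \ref{sec:4} introduces the matrices attached to torsion classes, and Section \ref{sec:5} computes their change under mutation. The Main Theorem and its corollaries are proved in Section \ref{sec:6}. General background can be found in \cite{ASS}.

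\section{Basic notions}\label{sec:2}

We write $\hom$ and $\ext^1$ for the dimensions of $\Hom_\La$ and $\Ext^1_\La$, and $\langle-,-\rangle$ for the standard scalar product on $\bZ^n$. The symbols $D$, $\nu$ and $\tau$ denote the $K$-duality, the Nakayama functor and the Auslander--Reiten translation. For a module $M$, the categories $\Fac M$ and $\Sub M$ consist of the factor modules and the submodules of the modules $M^a$, respectively.

The \emph{projective} and \emph{injective $g$-vectors} of $M$ are defined by
$$g(M)_i=\hom(M,S_i)-\ext^1(M,S_i),\qquad g^*(M)_i=\hom(S_i,M)-\ext^1(S_i,M).$$
They record the terms of a minimal projective presentation and of a minimal injective copresentation of $M$. By Auslander and Reiten \cite{AR}, all modules $M,Y$ satisfy
\begin{align}
\langle g(M),[Y]\rangle&=\hom(M,Y)-\hom(Y,\tau M),\label{eq:AR1}\\
\langle g^*(M),[Y]\rangle&=\hom(Y,M)-\hom(\tau^{-1}M,Y).\label{eq:AR2}
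\end{align}

A module $M$ is \emph{$\tau$-rigid} if $\Hom_\La(M,\tau M)=0$, and \emph{$\tau^{-1}$-rigid} if $\Hom_\La(\tau^{-1}M,M)=0$. In the first case $\Fac M$ is a torsion class, and in the second case $\Sub M$ is a torsion-free class \cite{AS}.

Let $X=(X^{-1}\to X^0)$ be a complex of projective modules. Its $g$-vector $g(X)$ is the class of $X^0$ minus the class of $X^{-1}$, written in the basis $P_1,\dots,P_n$. The complex $X$ is \emph{presilting} if $\Hom(X,X[1])=0$ in the homotopy category. It is \emph{silting} if, in addition, it has $n$ pairwise non-isomorphic indecomposable summands. We always take silting complexes to be basic.

\begin{thm}[Adachi--Iyama--Reiten \cite{AIR}]\label{thm:AIR}
The assignment $X\mapsto\Fac H^0(X)$ is a bijection from the isomorphism classes of two-term silting complexes to the functorially finite torsion classes in $\mod\La$. If $X=X_1\oplus\dots\oplus X_n$ is such a complex, with indecomposable summands $X_j$, then:
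\begin{enumerate}
\item the module $M=H^0(X)$ is $\tau$-rigid;
\item each $X_j$ is either a minimal projective presentation of $H^0(X_j)$, or a complex $P_i[1]$ with $[M]_i=0$;
\item the vectors $g(X_1),\dots,g(X_n)$ form a basis of $\bZ^n$.
\end{enumerate}
Moreover, two-term presilting complexes with the same $g$-vector are isomorphic.
\end{thm}

The dual of the last statement implies that a $\tau^{-1}$-rigid module is determined by its injective $g$-vector.

We write $\cT'\lessdot\cT$ if $\cT'\subsetneq\cT$ are functorially finite torsion classes with no torsion class strictly between them. We denote by $\cT'^{\perp}$ the torsion-free class corresponding to $\cT'$.

\begin{thm}\label{thm:mut}
Let $\cT'\lessdot\cT$, and let $X'$ and $X$ be the corresponding silting complexes.
\begin{enumerate}
\item {\rm(\cite{AIR,AI})} We have $X=Z\oplus X_n$ and $X'=Z\oplus X_n'$, with $X_n$ and $X_n'$ indecomposable. There is a triangle
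$$X_n\to Z'\to X_n'\to X_n[1]$$
whose first map is a left $\add Z$-approximation. For a given $\cT'$, there are at most $n$ classes $\cT$ with $\cT'\lessdot\cT$.
\item {\rm(\cite{Ja,DIRRT})} Put $U=H^0(Z)$ and $M_n=H^0(X_n)$. Let $A$ be the factor algebra of $\End_\La(M_n)$ by the ideal of maps which factor through $\add U$. Then $A$ is a non-zero local algebra, and $\Hom_\La(M_n,-)$ induces an exact equivalence $\cT\cap\cT'^{\perp}\to\mod A$.
\end{enumerate}
\end{thm}

The module $L\in\cT\cap\cT'^\perp$ corresponding to the simple $A$-module is the \emph{label} of $\cT'\lessdot\cT$. It is a brick, and
$$\cT\cap\cT'^\perp=\Filt L,\qquad \hom(M_n,L)=1,\qquad m(L)=\dim A\geqslant1 .$$

\begin{thm}[Demonet--Iyama--Jasso \cite{DIJ}]\label{thm:DIJ}\leavevmode
\begin{enumerate}
\item If a functorially finite torsion class $\cT'$ is properly contained in a torsion class $\cT''$, then $\cT'\lessdot\cT\subseteq\cT''$ for some $\cT$.
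\item There are finitely many bricks if and only if there are finitely many functorially finite torsion classes. In this case, every vector in $\bZ^n$ is the $g$-vector of a two-term presilting complex.
\end{enumerate}
\end{thm}

\section{Algebras with $4$-periodic simple modules}\label{sec:3}

The identity $BC=0$ is the case of projective modules in a formula which holds for all modules. The formula can be extracted from \cite{BHS}, but it has a short direct proof.

\begin{lemma}\label{lem:g}
Let $\La$ be weakly symmetric with $4$-periodic simple modules. Then
$$g(M)-g^*(M)=B\,[M]$$
for every module $M$. In particular, $BC=0$.
\end{lemma}

\begin{proof}
Fix a vertex $i$. A minimal projective resolution of $S_i$ gives an exact sequence
$$0\to S_i\to F_3\to F_2\to F_1\to F_0\to S_i\to0 .$$
Since $\La$ is selfinjective, this is also the beginning of a minimal injective resolution of $S_i$. Hence
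$$F_0\simeq F_3\simeq I_i,\qquad F_1\simeq\bigoplus_j I_j^{q_{ij}},\qquad F_2\simeq\bigoplus_jI_j^{q_{ji}}.$$
Consider the complex
$$\Hom_\La(M,F_3)\to\Hom_\La(M,F_2)\to\Hom_\La(M,F_1)\to\Hom_\La(M,F_0),$$
placed in degrees $0,1,2,3$. Its Euler characteristic is $\sum_j(q_{ij}-q_{ji})[M]_j$. Its cohomology in degrees $0$ and $1$ is $\Hom_\La(M,S_i)$ and $\Ext^1_\La(M,S_i)$.

The dual complex is $\Hom_\La(\nu^{-1}F_\bullet,M)$. The functor $\nu^{-1}$ is an exact autoequivalence of $\mod\La$, and $\nu^{-1}S_i\simeq S_i$. Thus $\nu^{-1}F_\bullet$ is the beginning of a projective resolution of $S_i$. It follows that the cohomology of the original complex in degrees $3$ and $2$ is $D\Hom_\La(S_i,M)$ and $D\Ext^1_\La(S_i,M)$.

The Euler characteristic therefore also equals $g(M)_i-g^*(M)_i$, which proves the formula. For $M=P_j\simeq I_j$, both $g$-vectors are the $j$-th unit vector, so $B[P_j]=0$.
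\end{proof}

We call an algebra \emph{balanced} if $g(M)=g^*(M)$ for all its modules $M$. By Lemma \ref{lem:g}, condition (a) of the Main Theorem implies that $\La$ is balanced.

\section{Preparatory results}\label{sec:4}

In this section and the next, $\La$ is an arbitrary balanced algebra. We do not assume that it is selfinjective.

\begin{lemma}\label{lem:E}
Every module $M$ satisfies $\hom(M,\tau M)=\hom(\tau^{-1}M,M)$. In particular, the $\tau$-rigid and the $\tau^{-1}$-rigid modules coincide. Moreover, $\La$ is weakly symmetric.
\end{lemma}

\begin{proof}
For the equality, compare \eqref{eq:AR1} and \eqref{eq:AR2} with $Y=M$. It shows that $P_i$ is $\tau^{-1}$-rigid. The module $I_i$ is $\tau^{-1}$-rigid as well, and $g^*(P_i)=g(P_i)=g^*(I_i)$. Hence $P_i\simeq I_i$.
\end{proof}

Now let $\cT$ be a functorially finite torsion class with silting complex $X=X_1\oplus\dots\oplus X_n$. We put
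$$g_j=g(X_j),\qquad M_j=H^0(X_j),\qquad M=M_1\oplus\dots\oplus M_n .$$
Some of the modules $M_j$ may be zero. The next lemma says that $g_j$ measures maps out of $M_j$ as well as maps into $M_j$.

\begin{lemma}\label{lem:two}
For every $j$ we have:
\begin{enumerate}
\item $\langle g_j,[Y]\rangle=\hom(M_j,Y)$ for all $Y\in\Fac M$;
\item $\langle g_j,[Y]\rangle=\hom(Y,M_j)$ for all $Y\in\Sub M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X_j=P_i[1]$, then $M_j=0$ and $[M]_i=0$, so both sides of both equalities vanish.

Otherwise $g_j=g(M_j)=g^*(M_j)$. If $Y\in\Fac M$, then $\Hom_\La(Y,\tau M_j)=0$, because $M$ is $\tau$-rigid. So (1) follows from \eqref{eq:AR1}. By Lemma \ref{lem:E}, the module $M$ is also $\tau^{-1}$-rigid. Hence $\Hom_\La(\tau^{-1}M_j,Y)=0$ for $Y\in\Sub M$, and (2) follows from \eqref{eq:AR2}.
\end{proof}

For a module $Y$, let $tY$ be its largest submodule belonging to $\cT$. We define $C_\cT$ to be the $n\times n$ matrix whose $i$-th row is $[tI_i]^t$.

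\begin{lemma}\label{lem:CT}
The matrix $C_\cT$ is symmetric, and $C_\cT\,g_j=[M_j]$ for all $j$. Furthermore, $C_0=0$, $C_{\mod\La}=C$ and $\tr C_\cT\leqslant\tr C$.
\end{lemma}

\begin{proof}
Every map from $M_j$ to $I_i$ has its image in $tI_i$. By Lemma \ref{lem:two}(1), the $i$-th coordinate of $C_\cT g_j$ is therefore
$$\langle g_j,[tI_i]\rangle=\hom(M_j,tI_i)=\hom(M_j,I_i)=[M_j]_i .$$
Each $M_k$ belongs to both $\Fac M$ and $\Sub M$. Applying first part (2) and then part (1) of Lemma \ref{lem:two}, we obtain
$$\langle g_j,C_\cT g_k\rangle=\langle g_j,[M_k]\rangle=\hom(M_k,M_j)=\langle g_k,[M_j]\rangle=\langle g_k,C_\cT g_j\rangle .$$
The vectors $g_j$ form a basis, so $C_\cT$ is symmetric.

The last three statements follow from the definition, since $[I_i]_j=[P_j]_i$ and $tI_i\subseteq I_i$.
\end{proof}

\section{Mutation of torsion classes}\label{sec:5}

The following proposition is the central step of the proof.

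\begin{prop}\label{prop:jump}
Let $\La$ be balanced, and let $L$ be the label of $\cT'\lessdot\cT$. Then
$$C_\cT-C_{\cT'}=m(L)\,[L][L]^t .$$
\end{prop}

\begin{proof}
We use the notation of Theorem \ref{thm:mut} and Section \ref{sec:4}, with $Z=X_1\oplus\dots\oplus X_{n-1}$. We also put
$$g_n'=g(X_n'),\qquad M_n'=H^0(X_n'),\qquad U'=H^0(Z').$$
Thus $H^0(X)=M=U\oplus M_n$ and $H^0(X')=U\oplus M_n'$. The triangle in Theorem \ref{thm:mut} gives
\begin{equation}\label{eq:ex}
g_n+g_n'=g(Z')\in\bZ g_1+\dots+\bZ g_{n-1}.
\end{equation}

\textbf{(1)} \emph{We locate the vector $[L]$.}

The module $L$ lies in $\cT$. Since $U\in\cT'$ and $L\in\cT'^\perp$, we have $\Hom_\La(U,L)=0$. Lemma \ref{lem:two}(1) and \eqref{eq:ex} now yield
\begin{equation}\label{eq:c}
\langle g_j,[L]\rangle=0\quad(j<n),\qquad\langle g_n,[L]\rangle=1,\qquad\langle g_n',[L]\rangle=-1 .
\end{equation}
In particular, $[L]$ spans the line orthogonal to $g_1,\dots,g_{n-1}$.

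\textbf{(2)} \emph{We show that $M_n'\in\Sub U$.}

The module $U$ is $\tau^{-1}$-rigid by Lemma \ref{lem:E}, so $\Sub U$ is a torsion-free class. Let $V$ be the torsion submodule of $M_n'$ for the corresponding torsion pair. Then $\Hom_\La(V,U)=0$ and $M_n'/V\in\Sub U$.

Since $V\in\Sub(U\oplus M_n')$, we may apply Lemma \ref{lem:two}(2) to the class $\cT'$. It gives
$$\langle g_j,[V]\rangle=0\quad(j<n),\qquad\langle g_n',[V]\rangle=\hom(V,M_n').$$
Comparison with \eqref{eq:c} shows that $[V]=-\hom(V,M_n')\,[L]$. Dimension vectors have non-negative coordinates, so $V=0$.

\textbf{(3)} \emph{We show that $E=C_\cT-C_{\cT'}$ is a multiple of $[L][L]^t$.}

By Lemma \ref{lem:CT}, the matrix $E$ is symmetric, and $Eg_j=[M_j]-[M_j]=0$ for $j<n$. Its image is therefore orthogonal to $g_1,\dots,g_{n-1}$. By \eqref{eq:c} and the symmetry of $E$, we get
$$E=m\,[L][L]^t,\qquad\text{where } m=\langle g_n,Eg_n\rangle .$$

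\textbf{(4)} \emph{We compute $m$.}

Lemma \ref{lem:CT} and \eqref{eq:ex} give $C_\cT g_n=[M_n]$ and $C_{\cT'}g_n=[U']-[M_n']$. The modules $M_n$, $U'$ and $M_n'$ all lie in $\Sub M$, the last one by step (2). Hence Lemma \ref{lem:two}(2), applied to $\cT$, shows that
\begin{equation}\label{eq:m}
m=\hom(M_n,M_n)-\hom(U',M_n)+\hom(M_n',M_n).
\end{equation}

Taking cohomology of the triangle in Theorem \ref{thm:mut} gives an exact sequence
$$M_n\xrightarrow{\ f\ }U'\to M_n'\to0 .$$
Every homomorphism $M_n\to U$ lifts to a chain map $X_n\to Z$, and this chain map factors through $Z'$ up to homotopy. Thus $f$ is a left $\add U$-approximation. Consequently, an endomorphism of $M_n$ factors through $\add U$ if and only if it factors through $f$. We obtain an exact sequence
$$0\to\Hom_\La(M_n',M_n)\to\Hom_\La(U',M_n)\to\End_\La(M_n)\to A\to0 .$$
Together with \eqref{eq:m}, it shows that $m=\dim A=m(L)$.
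\end{proof}

\begin{thm}\label{thm:bal}
Let $\La$ be balanced. Then $\La$ has finitely many bricks and admits a maximal green sequence. Every maximal green sequence satisfies \eqref{eq:main}, and $C$ is symmetric and positive definite.
\end{thm}

\begin{proof}
Consider a chain $0=\cT_0\lessdot\cT_1\lessdot\dots\lessdot\cT_r$ with labels $L_1,\dots,L_r$. By Proposition \ref{prop:jump},
\begin{equation}\label{eq:sum}
C_{\cT_r}=\sum_{s=1}^r m(L_s)\,[L_s][L_s]^t .
\end{equation}
Each summand has trace at least $1$. Hence $r\leqslant\tr C$, by Lemma \ref{lem:CT}.

Let $\cT''$ be any torsion class. By Theorem \ref{thm:DIJ}(1), a chain as above whose last term is properly contained in $\cT''$ can be extended inside $\cT''$. Since the length is bounded, some chain ends at $\cT''$. Taking $\cT''=\mod\La$ gives a maximal green sequence.

There are at most $n$ ways to extend a chain by one step, so the number of chains is finite. It follows that there are finitely many torsion classes, all of them functorially finite. By Theorem \ref{thm:DIJ}(2), there are finitely many bricks.

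Every maximal green sequence is now a chain of the above form with $\cT_r=\mod\La$. For such a chain, \eqref{eq:sum} is exactly \eqref{eq:main}.

It remains to prove definiteness. Given $i$, choose the least $s$ with $S_i\in\cT_s$. As $S_i$ is simple and does not belong to $\cT_{s-1}$, it lies in $\cT_s\cap\cT_{s-1}^\perp=\Filt L_s$. Thus $L_s\simeq S_i$, and every simple module occurs among the labels. For $x\in\mathbb{R}^n$ we conclude that
$$x^tCx=\sum_{s=1}^r m(L_s)\langle x,[L_s]\rangle^2\geqslant\sum_{i=1}^n x_i^2 .\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{sec:6}

Let $\La$ be weakly symmetric with $4$-periodic simple modules.

\textbf{(1)} Assume (a). Then $B=0$, so $\La$ is balanced by Lemma \ref{lem:g}. Theorem \ref{thm:bal} gives (c), (d), the existence of maximal green sequences, and \eqref{eq:main}. Adding up all entries in \eqref{eq:main} gives the formula for $\dim\La$.

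\textbf{(2)} Clearly (c) implies (b). Condition (b) implies (a), because $BC=0$ by Lemma \ref{lem:g}.

\textbf{(3)} We recall why (d) implies (b) (see \cite{Hi}). Let $x$ be a non-zero vector in $\bZ^n$. By Theorem \ref{thm:DIJ}(2), we have $x=g(X)$ for a two-term presilting complex $X$. Since $\La$ is weakly symmetric, $\nu X$ is a two-term presilting complex with the same $g$-vector. Hence $\nu X\simeq X$, by Theorem \ref{thm:AIR}. Serre duality for perfect complexes gives
$$\Hom(X,X[-1])\simeq D\Hom(X,\nu X[1])=0 .$$
It follows that
$$x^tCx=\sum_{k}(-1)^k\dim\Hom(X,X[k])=\dim\End(X)>0 .$$
Thus $C$ has no non-zero integral vector in its kernel, so it is non-singular. The Main Theorem is proved. \qed

\medskip

In two natural situations the symmetry of the quiver is automatic.

\begin{cor}\label{cor:two}
Let $\La$ be weakly symmetric with $4$-periodic simple modules. Assume that $n\leqslant2$, or that $\mod\La$ has a $K$-linear duality fixing every simple module. Then $C$ is positive definite, and $\La$ has finitely many bricks. In particular, every algebra of generalized quaternion type with at most two simple modules has non-singular Cartan matrix.
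\end{cor}

\begin{proof}
If $n=1$, then $B=0$. A non-zero skew-symmetric $2\times2$ matrix is invertible, so for $n=2$ the equality $BC=0$ forces $B=0$. A duality fixing the simple modules gives $q_{ij}=q_{ji}$ directly. In each case the Main Theorem applies.
\end{proof}

Generalized Jacobian algebras were introduced in \cite{BHS}. They include all finite-dimensional Jacobian algebras of potentials and of hyperpotentials, with loops and $2$-cycles allowed. We use three results from \cite[Sections 1 and 3]{BHS}.
\begin{itemize}
\item An algebra is generalized Jacobian if and only if $\hom(M,\tau M)=\hom(\tau^{-1}M,M)$ for all modules $M$.
\item This holds if and only if $g(M)-g^*(M)=B[M]$ for all modules $M$.
\item A selfinjective algebra is generalized Jacobian if and only if $\Omega^4(S)\simeq\nu^{-1}S$ for every non-projective simple module $S$.
\end{itemize}

\begin{cor}\label{cor:jac}
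The following conditions are equivalent for an algebra $\La$.
\begin{enumerate}
\item[(i)] $\La$ is generalized Jacobian and its Gabriel quiver is symmetric.
\item[(ii)] $\La$ is balanced.
\item[(iii)] $\La$ is weakly symmetric, its simple modules are $4$-periodic, and $C$ is non-singular.
\end{enumerate}
Such an algebra has finitely many bricks and satisfies \eqref{eq:main}.
\end{cor}

\begin{proof}
The second quoted result shows that (i) implies (ii).

Assume (ii). By Lemma \ref{lem:E} and the first quoted result, $\La$ is weakly symmetric and generalized Jacobian. It has no projective simple module, because it is selfinjective, indecomposable and different from $K$. The third quoted result shows that its simple modules are $4$-periodic. By Theorem \ref{thm:bal}, $C$ is non-singular. This proves (iii).

If (iii) holds, then $\La$ is generalized Jacobian by the third quoted result, and $B=0$ by Lemma \ref{lem:g}. This proves (i). The last assertion follows from Theorem \ref{thm:bal}.
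\end{proof}

\begin{expl}
Let $\La$ be the symmetric Nakayama algebra with two simple modules and Loewy length $2a+1$, where $a\geqslant1$. The functor $\Omega^2$ interchanges $S_1$ and $S_2$, so the simple modules are $4$-periodic.

There is a maximal green sequence with labels $S_1,L,S_2$, where $L$ is uniserial of length two. The indecomposable objects of $\Filt L$ are uniserial of lengths $2,4,\dots,2a$, so $m(L)=a$. There are no loops, so $m(S_1)=m(S_2)=1$. Formula \eqref{eq:main} reads
$$\begin{pmatrix}a+1&a\\a&a+1\end{pmatrix}=\begin{pmatrix}1&0\\0&0\end{pmatrix}+a\begin{pmatrix}1&1\\1&1\end{pmatrix}+\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

The periodicity assumption in the Main Theorem cannot be omitted. The trivial extension of the Kronecker algebra is symmetric and has a symmetric quiver with two vertices, but all entries of its Cartan matrix are equal to $2$.
\end{expl}

\end{document}
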